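# The Marché–Santharoubane theorem by one residue computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Marché and Santharoubane proved that the normalized SU(2) quantum invariants of a link in a surface times a circle converge to an integral Laurent polynomial, away from finitely many points of the unit circle. We give a short proof. In the basis that diagonalizes the circle fibre, the invariant is a sum of one-variable rational functions over the $p$-th roots of unity. The residue theorem evaluates this sum exactly, and the Laurent polynomial is its normalized leading coefficient in $p$.

## 1. Results

Let $\Sigma$ be a closed connected oriented surface of genus $g\ge0$. Let $p=2r\ge6$, let $A$ be a primitive $2p$-th root of unity, and put $q=A^2$. For a banded link $L\subset\Sigma\times S^1$, write $Z_p(L)$ for the Witten–Reshetikhin–Turaev invariant of $(\Sigma\times S^1,L)$ at $A$, as in [BHMV]. Put
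$$\operatorname{tr}_p(L)=Z_p(L)/Z_p(\emptyset).$$

**Theorem 1** (Marché–Santharoubane). *There are $P_L\in\mathbb Z[A^{\pm1}]$ and a finite set $\Omega_L\subset S^1$ such that*
$$\operatorname{tr}_p(L)=P_L(A)+O(1/p)\qquad(p\to\infty),$$
*uniformly for $A$ in any compact subset of $S^1\setminus\Omega_L$. This property determines $P_L$, which is therefore a topological invariant of $L$.*

In particular, if $A_p\to u\notin\Omega_L$, then
$$\operatorname{tr}_p(L)=P_L(A_p)+O(1/p)=P_L(u)+O\big(1/p+|A_p-u|\big).$$
This is [MS, Theorem 1.1]. It is printed there as $P_L(u)+O(1/p)$, which has to be read as above: the unknot has $\operatorname{tr}_p=-A_p^2-A_p^{-2}$, and $A_p$ may converge slowly.

We deduce Theorem 1 from an exact formula. Put $d=\max(2g-2,1)$.

**Theorem 2.** *For every $L$ there are rational functions $Q_0,\dots,Q_d\in\mathbb Q(A)$, independent of $p$ and with finite poles only at $0$ and at roots of unity, such that for all large $p$ and every primitive $2p$-th root $A$,*
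$$2Z_p(L)=(-p)^{g-1}\sum_{j=0}^dQ_j(A)\,p^j .$$
*For the empty link the $Q_j$ are constants $\kappa_j$, and $\kappa_d\ne0$. For every $L$, the quotient $Q_d/\kappa_d$ lies in $\mathbb Z[A^{\pm1}]$.*

**Proof of Theorem 1.** Let $P_L=Q_d/\kappa_d$, and let $\Omega_L$ be the set of poles of the $Q_j$ on $S^1$. Then
$$\operatorname{tr}_p(L)-P_L(A)=\frac{\sum_{j<d}\big(Q_j(A)-\kappa_jP_L(A)\big)p^j}{\sum_{j\le d}\kappa_jp^j},\tag{1}$$
which is uniformly $O(1/p)$ on compact subsets of $S^1\setminus\Omega_L$. Every point of $S^1$ is a limit of primitive $2^k$-th roots of unity as $k\to\infty$. So two Laurent polynomials with the stated property agree at all but finitely many points of $S^1$, and are equal. ∎

### Previous work

The only proof of Theorem 1 that I know is that of [MS], who credit the case $g=0$ to Costantino. They reduce to weighted multicurves using the quantum torus description of the skein algebra of the torus. They then estimate numbers of lattice points in slices of polytopes, and use the piecewise polynomiality of the volumes of these slices to obtain a "cyclic expansion". Finally they sum by parts.

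For the SO(3) theory, Gilmer and Masbaum [GM] computed the invariants of coloured fibres and of non-separating curves as polynomials in $p$. Detcherry and Wolff [DW] found a basis of the skein module of $\Sigma\times S^1$ over $\mathbb Q(A)$ for $g\geq2$. They deduced that the SO(3) invariant of every link is a polynomial in $p$ over $\mathbb Q(A)$. Their argument does not show that the leading coefficient is a Laurent polynomial.

### What is new

The contribution is the proof, which gives the exact formula and the integrality in one computation. It needs no quantum torus, polytopes, lattice point estimates, cyclic expansions or skein module basis. Its only estimate is the one applied to (1).

The tools are classical, and we prove them in the form needed. Lemma 3 is a variant of [MS, Proposition 2.7] and of the diagram calculus of [DM]. Lemma 4 is the crossingless case of Turaev's shadow formula [T]; see also [dHH]. Evaluating Verlinde sums by residues is a standard device [Z, S].

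Sections 2–5 prove Theorem 2. Section 6, which is not needed for Theorems 1 and 2, gives examples and recovers the cyclic expansion theorem of [MS] as a corollary.

### The TQFT input

We use only the following standard properties of the TQFT of [BHMV], which [MS] also uses.

**Gluing.** The torus has a vector space $V$ with a nondegenerate symmetric bilinear form. A compact oriented surface $R$ and a banded link $L\subset R\times S^1$ give a tensor $Z(R,L)\in V\otimes\dots\otimes V$, with one factor for each boundary circle. It satisfies the Kauffman relations in $L$, and $Z(\Sigma,L)=Z_p(L)$. Disjoint union corresponds to tensor product, and gluing boundary circles corresponds to contraction. Thus a link over an annulus gives an operator on $V$, and the empty link gives the identity. (We use $p_1$-structures pulled back from $R$, so no anomaly factors arise.)

**The torus.** Over an annulus, let $z$ be the operator of a fibre $\{\mathrm{pt}\}\times S^1$, and let $c_0$ be the operator of $\mathrm{core}\times\{\mathrm{pt}\}$. The solid tori with coloured cores form an orthonormal basis $e_1,\dots,e_{r-1}$ of $V$. With $e_0=e_r=0$, we have
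$$e_1=Z(\text{disc},\emptyset),\qquad ze_m=e_{m+1}+e_{m-1},\qquad c_0e_m=-(q^m+q^{-m})e_m .$$

## 2. Removing crossings

Let $\gamma_1,\dots,\gamma_\ell\subset\Sigma$ be disjoint non-contractible simple closed curves, with $\ell\ge0$ and parallel curves allowed. Remove thin annuli around them, and call the remaining components *regions*. The Euler characteristics of the regions satisfy
$$\sum_R\chi(R)=2-2g,\qquad\text{and}\qquad \chi(R)\le0\ \text{ if } g\ge1 .$$

An *elementary link* consists of:

- for each $i$, one curve in the torus $\gamma_i\times S^1$, banded along that torus, going once along $\gamma_i$ and $b_i\in\mathbb Z$ times along $S^1$;
- for each region $R$, some number $\nu_R\ge0$ of fibres over $R$, with the product banding.

**Lemma 3.** *Modulo the Kauffman relations, every banded link is a $\mathbb Z[A^{\pm1}]$-linear combination of elementary links.*

*Proof.* Put the projection of the link to $\Sigma$ in general position. Over each double point, the two strands form an ordinary crossing in a ball of the form disc × arc. Smooth all these crossings. Each resulting link projects injectively onto a union of disjoint simple closed curves. Bandings can be corrected at the cost of powers of $-A^3$.

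If $g\ge1$, the discs bounded by the contractible curves are nested or disjoint, and contain only contractible curves. Take the maximal discs, slightly enlarged. If $g=0$, take one disc containing all the curves.

Over each chosen disc $D\cong[0,1]^2$ we have a link in the solid torus $D\times S^1$. Project it to the annulus $[0,1]\times S^1$ and smooth its crossings. What remains are fibres and trivial circles, and each trivial circle is a factor $-A^2-A^{-2}$. ∎

The assertions of Theorem 2 about $L$ are preserved by $\mathbb Z[A^{\pm1}]$-linear combinations. So we may assume that $L$ is elementary.

## 3. A sum in one variable

A *height* is an integer-valued function $n=(n_R)$ on the regions whose values $n_{i+},n_{i-}$ on the two sides of each $\gamma_i$ differ by exactly $1$.

**Lemma 4.** *We have $Z_p(L)=(-p)^{g-1}\sum_nW(n)$, summed over the heights with values in $[1,r-1]$, where*
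$$W(n)=\prod_R(q^{n_R}-q^{-n_R})^{\chi(R)}(q^{n_R}+q^{-n_R})^{\nu_R}\prod_i\Big(-A^{b_i(n_{i+}^2-n_{i-}^2)}\Big).$$

*Proof.* Put
$$v_n=\sum_{m=1}^{r-1}\frac{q^{nm}-q^{-nm}}{\sqrt{-p}}\,e_m,\qquad s_n=\frac{q^n-q^{-n}}{\sqrt{-p}},\qquad\lambda_n=q^n+q^{-n}.$$
Since $q$ has order $p$, orthogonality of the characters of $\mathbb Z/p$ shows that $v_1,\dots,v_{r-1}$ is an orthonormal basis. Also $v_0=v_r=0$, and $\lambda_1,\dots,\lambda_{r-1}$ are distinct. The formulas for the torus become
$$e_1=\sum_ns_nv_n,\qquad zv_n=\lambda_nv_n,\qquad c_0v_n=-v_{n+1}-v_{n-1}.$$

*Regions.* Let $R$ be a connected surface with boundary. A fibre can slide across $R$, so $z$ has the same effect on each tensor factor of $Z(R,\emptyset)$. As the $\lambda_n$ are distinct, this forces
$$Z(R,\emptyset)=\sum_nw_R(n)\,v_n\otimes\dots\otimes v_n$$
for some weights $w_R(n)$, and these weights multiply under gluing. The disc has weight $s_n$ and the annulus has weight $1$. Capping a pair of pants with a disc gives an annulus, so the pair of pants has weight $s_n^{-1}$. Every connected surface, closed or not, is glued from discs and pairs of pants. Hence
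$$Z(R,\ \nu\text{ fibres})=\sum_ns_n^{\chi(R)}\lambda_n^{\nu}\;v_n\otimes\dots\otimes v_n.\tag{2}$$

*Curves.* Let $c_b$ be the operator of the curve going once around the annulus and $b$ times along $S^1$. On the torus this curve crosses a fibre once. With the appropriate sign convention for $b$, the Kauffman relation gives
$$zc_b=Ac_{b+1}+A^{-1}c_{b-1},\qquad c_bz=A^{-1}c_{b+1}+Ac_{b-1}.$$
Solve these equations for $c_{b\pm1}$. In the basis $(v_n)$, passing from $c_b$ to $c_{b+1}$ multiplies the $(m,n)$ entry by
$$\frac{A\lambda_m-A^{-1}\lambda_n}{A^2-A^{-2}},\qquad\text{which equals }A^{m^2-n^2}\text{ when }m=n\pm1 .$$
Passing to $c_{b-1}$ multiplies it by the same expression with $m$ and $n$ exchanged. Starting from $c_0$, we get
$$c_bv_n=-\sum_{m=n\pm1}A^{b(m^2-n^2)}v_m.\tag{3}$$

Now contract the tensors (2) with the operators (3). The powers of $\sqrt{-p}$ combine to $(-p)^{g-1}$. ∎

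Every height is uniquely $m+h$, where $m\in\mathbb Z$ and $h$ is a height with minimum $0$. Since $\Sigma$ is connected, $\max h\le\ell$. So $h$ ranges over a finite set, possibly empty, that does not depend on $p$. Substituting gives $W(m+h)=F_h(q^m)$, where
$$F_h(x)=N_h(x)\prod_R\big(q^{h_R}x-q^{-h_R}x^{-1}\big)^{\chi(R)}$$
and
$$N_h(x)=\prod_R\big(q^{h_R}x+q^{-h_R}x^{-1}\big)^{\nu_R}\prod_i\Big(-A^{b_i(h_{i+}^2-h_{i-}^2)}x^{b_i(h_{i+}-h_{i-})}\Big)\in\mathbb Z[A^{\pm1},x^{\pm1}].$$

Since $\sum\chi(R)$ is even, $W(-n)=W(n)$. Including the heights with values in $[1-r,-1]$ therefore doubles the sum in Lemma 4. Assume $r>\ell$. For a given $h$, the integer $m$ then runs over $[1-r,r]$, omitting the values $-k$ and $r-k$ for $0\le k\le\max h$. Write $\mu_p$ for the set of $p$-th roots of unity. As $q^r=-1$, we obtain
$$2Z_p(L)=(-p)^{g-1}\sum_h\ \sum_{x\in\mu_p\setminus E_h}F_h(x),\qquad E_h=\{\pm q^{-k}:0\le k\le\max h\}.\tag{4}$$
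All poles of $F_h$ lie in $E_h\cup\{0,\infty\}$, and their orders are bounded independently of $p$.

## 4. Residues

Write $[t^k]$ for the coefficient of $t^k$ in a Laurent series, and $B_j$ for the Bernoulli numbers. Recall that $B_j\neq0$ for even $j$.

**Lemma 5.** *Let $E\subset\mu_p$. Let $F$ be a rational function with poles only in $E\cup\{0,\infty\}$, those at $0$ and $\infty$ having order less than $p$. Let $F^0$ and $F^\infty$ be the constant terms of its Laurent expansions at $0$ and $\infty$. Then*
$$\sum_{x\in\mu_p\setminus E}F(x)=\frac p2\,(F^0+F^\infty)-\sum_{j\ge0\text{ even}}\frac{B_j}{j!}\,p^j\sum_{\xi\in E}[t^{-j}]F(\xi e^t).$$

*Proof.* The residues of the form
$$F(x)\cdot\frac p2\,\frac{x^p+1}{x^p-1}\,\frac{dx}x$$
sum to zero. The residue at $x\in\mu_p\setminus E$ is $F(x)$. The residues at $0$ and $\infty$ are $-\frac p2F^0$ and $-\frac p2F^\infty$. Near $\xi\in E$, put $x=\xi e^t$. Since $\xi^p=1$, the form becomes
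$$F(\xi e^t)\,\frac p2\coth\frac{pt}2\,dt=F(\xi e^t)\sum_{j\ge0\text{ even}}\frac{B_j}{j!}\,p^jt^{j-1}\,dt,$$
whose residue gives the remaining terms. ∎

For large $p$, apply Lemma 5 to (4). This gives $2Z_p(L)=(-p)^{g-1}\sum_jQ_jp^j$, where $Q_j=0$ for odd $j>1$ and
$$Q_1=\frac12\sum_h(F_h^0+F_h^\infty),\qquad Q_j=-\frac{B_j}{j!}\sum_h\sum_{\xi\in E_h}[t^{-j}]F_h(\xi e^t)\quad(j\text{ even}).$$

These are rational functions of $A$ that do not depend on $p$. Indeed, expanding in geometric series shows that $F_h^0,F_h^\infty\in\mathbb Z[A^{\pm1}]$. For $\xi=\pm q^{-k}\in E_h$, the signs cancel because $\sum\chi(R)$ is even, and
$$F_h(\xi e^t)=N_h(\xi e^t)\prod_R\big(q^{a_R}e^t-q^{-a_R}e^{-t}\big)^{\chi(R)},\qquad a_R=h_R-k.\tag{5}$$
If $a_R=0$, the expression in parentheses is $2\sinh t$. Otherwise it is a power series in $t$ with constant term $q^{a_R}-q^{-a_R}$, which is nonzero because $0<|a_R|\le\ell<r$. So each coefficient of (5) is given by a fixed element of $\mathbb Q[A^{\pm1},(A^M-1)^{-1}]$, where $M=4\cdot\ell!$.

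For the empty link, $F_h=(x-x^{-1})^{2-2g}$ and $E_h=\{\pm1\}$. Neither involves $A$, so the $Q_j$ are constants $\kappa_j$.

## 5. The leading coefficient

It remains to show that $Q_j=0$ for $j>d$, that $\kappa_d\ne0$, and that $Q_d/\kappa_d\in\mathbb Z[A^{\pm1}]$.

**Genus $g\ge2$.** The exponents $\chi(R)$ are nonpositive and sum to $-d$. So (5) has a pole of order at most $d$ at $t=0$, and $Q_j=0$ for $j>d$.

The order can equal $d$ only if $h_R=k$ for every region with $\chi(R)<0$. Call $h$ *flat* if it is constant on these regions, and write $k(h)$ for that constant. For flat $h$ and $\xi=\pm q^{-k(h)}$, the series (5) is $N_h(\xi e^t)(2\sinh t)^{-d}$, whose coefficient of $t^{-d}$ is $2^{-d}N_h(\xi)$. Hence
$$\kappa_d=-\frac{2B_d}{2^d\,d!}\ne0,\qquad \frac{Q_d}{\kappa_d}=\sum_{h\text{ flat}}\frac{N_h(q^{-k(h)})+N_h(-q^{-k(h)})}2 .\tag{6}$$
The polynomial $\frac12\big(N_h(x)+N_h(-x)\big)$ is the even part of $N_h$, so it has integer coefficients. Thus $Q_d/\kappa_d\in\mathbb Z[A^{\pm1}]$.

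**Genus $g\le1$.** Each $F_h$ is a Laurent polynomial in $x$. So $Q_j=0$ for $j>1$, and $Q_1=\sum_h[x^0]F_h\in\mathbb Z[A^{\pm1}]$.

If $g=1$, then $\kappa_1=1$ and we are done. If $g=0$, then $\kappa_1=-2$ and $L$ consists of $\nu$ fibres. By the symmetry $x\leftrightarrow x^{-1}$,
$$Q_1/\kappa_1=-\tfrac12[x^0]\,(x-x^{-1})^2(x+x^{-1})^\nu=[x^0]\,(1-x^2)(x+x^{-1})^\nu\in\mathbb Z .$$

This proves Theorem 2, and with it Theorem 1. ∎

## 6. Complements

### Examples

In genus $2$, formula (4) and Lemma 5 give $Z_p(\emptyset)=p(p^2-4)/48$. For an essential separating curve $\gamma\subset\Sigma\times\{\mathrm{pt}\}$, and for a pair of fibres, they give
$$\operatorname{tr}_p(\gamma)=\frac{96\,(q+q^{-1})}{(p^2-4)(q-q^{-1})^2},\qquad\operatorname{tr}_p(\text{two fibres})=4-\frac{24}{p+2}.$$
The first has $P_\gamma=0$ but tends to $-12/\pi^2$ along $A=-e^{i\pi/p}$, so the exceptional set is needed. The second shows that the rate $O(1/p)$ is sharp.

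For comparison with [MS], note that the explicit values stated in Theorem 2.8 of its July 2016 version would give $P_L=2$ for two fibres. The value $4$ found here is the one that agrees with Theorem 1.11 of that paper.

### The cyclic expansion

On $\mathbb Q(A)\otimes\mathbb R$, where $\mathbb Q(A)$ now denotes the cyclotomic field, use the submultiplicative norm
$$\|w\|=\inf\Big\{\sum|a_n|:w=\sum a_nA^n\Big\}.$$
It dominates every complex evaluation, and also the maximum-coefficient norm of [MS]. So the following implies [MS, Theorem 1.3].

**Corollary 6.** *For every $L$ there are an even integer $M>0$ and continuous, compactly supported, piecewise polynomial functions $f_0,\dots,f_{M-1}$ such that, in this norm,*
$$\operatorname{tr}_p(L)=P_L(A)+\frac1p\sum_{\alpha=0}^{M-1}\sum_{n\in\mathbb Z}A^{Mn+\alpha}f_\alpha(n/p)+O(1/p).$$

*Proof.* Put $\Lambda=\mathbb Q[A^{\pm1}]$. If $g\le1$, all $Q_j$ lie in $\Lambda$, and (1) gives the claim with $f_\alpha=0$.

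Let $g\ge2$. Take $M=4\cdot\ell!$, where $\ell$ is the largest number of curves in the elementary links into which $L$ was expanded. Put $y=A^M$ and $\delta=y-1$.

For $0<|a|\le\ell$, the element $q^a-q^{-a}$ divides $\delta$ in $\Lambda$. Hence $\delta/(q^ae^{\delta s}-q^{-a}e^{-\delta s})$ is a Laurent series in $s$ over $\Lambda$. The same holds for $a=0$. By (5), it then holds for $\delta^dF_h(\xi e^{\delta s})$. Taking the coefficient of $s^{-j}$ shows that $\delta^{d-j}Q_j\in\Lambda$ for even $j$. Since $Q_1\in\Lambda$ and the other odd $Q_j$ vanish, (1) becomes
$$\operatorname{tr}_p(L)-P_L(A)=\big(1+O(1/p)\big)\sum_{k=2}^dU_k(A)\,(p\delta)^{-k}+O(1/p),\qquad U_k\in\Lambda.\tag{7}$$

For a compactly supported piecewise polynomial function $\psi$, put $T(\psi)=\frac1p\sum_n\psi(n/p)y^n$. Such functions have bounded variation, so
$$T(\psi)=O(1),\qquad yT(\psi)=T(\psi)+O(1/p),\qquad T(\psi_1)T(\psi_2)=T(\psi_1*\psi_2)+O(1/p).$$
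For the last formula, each of the $O(p)$ coefficients of the product is $1/p$ times a Riemann sum for the convolution, and each Riemann sum has error $O(1/p)$ uniformly.

For large $p$ we have $y^p=1\ne y$, so $(y-1)\sum_{n=0}^{p-1}ny^n=p$. This says that $(p\delta)^{-1}=T(\varphi)$, where $\varphi(s)=s$ on $[0,1)$ and $\varphi=0$ elsewhere. Therefore
$$(p\delta)^{-k}=T(\varphi^{*k})+O(1/p).$$
For $k\ge2$, the convolution power $\varphi^{*k}$ is continuous, compactly supported and piecewise polynomial. Substitute this in (7), write each power of $A$ in $U_k$ as $A^\alpha y^m$ with $0\le\alpha<M$, and drop the factors $y^m$ at a cost of $O(1/p)$. ∎
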